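\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,latexsym}
\title{An Index Count for Self-intersections of Minimal Surfaces in Generic Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Moore's theorem that, for a generic metric on a compact four-manifold, two tangent planes at a self-intersection of a transversely immersed closed minimal surface are never simultaneously complex for an orthogonal complex structure. The equations for such a self-intersection have Fredholm index $-2$, and one application of the implicit function theorem shows that they generically have no solutions. The proof needs no bumpy metric theorem, and transversality can be dropped from the hypotheses.
\end{abstract}

\section{Introduction}
\label{S:introduction}

Moore \cite{M20} proved that when a compact four-manifold carries a generic Riemannian metric, the two tangent planes at a double point of a closed minimal surface cannot both be complex for one orthogonal complex structure. His proof starts from the Bumpy Metric Theorem \cite{M2}, \cite{M}, which lets him follow a minimal surface as the metric varies. He then lifts the surface to twistor space and applies the Transversal Density Theorem of Abraham and Robbin, with separate constructions for spheres and tori. White \cite{W19} proved related transversality theorems, by combining a bumpy metric theorem with an interpolation theorem for elliptic systems that rests on work of Lax.

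Our goal is to obtain Moore's theorem directly. We do not follow the surface as the metric varies, so it does not matter whether it has Jacobi fields. The only tools are the implicit function theorem and the $L^p$ theory of the Jacobi operator, and all surfaces are treated at once.

Throughout, $M$ is a compact smooth manifold without boundary, and $\Sigma$ is a closed surface, which need not be connected or orientable. As in \cite{M20}, a metric on $M$ is {\em generic\/} if it lies in a suitable countable intersection of open dense subsets of the spaces of $L^2_k$ metrics, $k = 1,2,\ldots$; in particular it is smooth. An {\em orthogonal complex structure\/} on $T_zM$ is a linear isometry $J$ with $J^2 = -I$, and two planes in $T_zM$ are {\em simultaneously complex\/} if some such $J$ preserves both. An immersion $f : \Sigma \rightarrow M$ is {\em simple\/} if the open set
$$\Omega = \{ x \in \Sigma : f^{-1}(f(x)) = \{x\} \}$$
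has full measure in $\Sigma$.

\vskip .1in
\noindent
{\bf Theorem~1.} {\sl Let $M$ be a compact four-manifold with a generic Riemannian metric. If $f : \Sigma \rightarrow M$ is a simple minimal immersion and $p,q$ are distinct points with $f(p) = f(q)$, then the planes $f_*T_p\Sigma$ and $f_*T_q\Sigma$ are not simultaneously complex.}

\vskip .1in
\noindent
For a transversely immersed surface $\Sigma - \Omega$ is finite, so this contains Theorem~1 of \cite{M20}.

The statement extends to all {\em prime\/} parametrized minimal surfaces, the nonconstant ones that are not nontrivial covers, branched or not, of another minimal surface, orientable or not. Indeed, for a generic metric in dimension at least four these have no branch points (\cite{M2}; \cite{M}, Theorem~5.1.1), and a prime minimal immersion is simple by unique continuation (\cite{W19}, \S\S 1 and 6). As in \cite{M20}, we quote the result on branch points for this extension and for Theorem~2 below. It plays no part in our proof of Theorem~1.

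The proof is a count of parameters. A pair of two-planes tangent to $M$ depends on $16$ parameters, while a simultaneously complex pair at a common point depends on $10$. The points $p$ and $q$ contribute $4$, and the minimal surface equation has index zero. The whole problem therefore has index $4 + 10 - 16 = -2$. What must be checked is that varying the metric makes the linearized problem surjective. This follows from two elementary facts: conformal changes produce any desired mean curvature on $\Omega$, and sections supported in $\Omega$ are dense in $L^4$.

The same count shows that in dimension five or more, simple minimal immersions of surfaces are generically imbeddings, as was known from \cite{M2} and \cite{W19}. We record this at the end of \S\ref{S:proof1}. Moore's application to homology, which White also proved in \cite{W19}, then follows.

\vskip .1in
\noindent
{\bf Theorem~2.} {\sl Let $M$ be a compact oriented manifold of dimension at least four with a generic Riemannian metric. Every nonzero class in $H_2(M;{\mathbb Z})$ is represented by finitely many disjoint connected minimal surfaces, each one imbedded or a branched cover of an imbedded minimal surface.}

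\vskip .1in
\noindent
We recall Moore's deduction. The class contains an area minimizing integral cycle \cite{FF}. By the regularity theorem of Almgren and Chang \cite{Chang} (see also \cite{DSS}), this cycle is a finite sum $\sum m_i (f_i)_*[\Sigma_i]$. Here the $m_i$ are positive integers, and the $f_i : \Sigma_i \rightarrow M$ are closed connected oriented parametrized minimal surfaces whose disjoint union $f$ is one-to-one off a finite set. Each $f_i$ is prime, hence unbranched, so $f$ is a simple immersion. If $\dim M \geq 5$, it is an imbedding.

Suppose that $\dim M = 4$ and several sheets of $f$ pass through one point. By Theorem~1, no two of their tangent planes are simultaneously complex, and in particular these planes are distinct. The tangent cone of the cycle is area minimizing, and is the sum of these oriented planes with positive multiplicities. Since their masses add, the sum of any two of them is also area minimizing. But Morgan (\cite{Mor}, Theorem~2) showed that two distinct oriented planes in ${\mathbb R}^4$ with area minimizing sum are simultaneously complex. Hence $f$ is again an imbedding. Finally, compose each $f_i$ with a connected branched cover of $\Sigma_i$ of degree $m_i$. QED

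\vskip .1in
\noindent
Several of our ingredients have earlier sources. The lemma below is the negative index case of Smale's argument \cite{Sm}. Conformal variations supported on the imbedded part of a surface are used by White \cite{W19}. Index counts with marked points are standard for pseudoholomorphic curves. The closest model for ours is the work of Oh and Zhu \cite{OZ}, who impose conditions on one-jets, prove surjectivity in a weaker Sobolev norm, and recover the lost derivatives by elliptic regularity.

\section{Proof of Theorem~1}
\label{S:proof1}

We begin with the form of the implicit function theorem that we need.

\vskip .1in
\noindent
{\bf Lemma.} {\sl Let $G$, $X$ and $Y$ be Banach spaces and $S$ a linear subspace of $G$. Let $\Phi$ be a $C^1$ map from a neighborhood of the origin in $G \times X$ to $Y$, with $\Phi(0,0) = 0$ and with partial derivatives $D_1$ and $D_2$ at the origin. Suppose that $D_2$ is Fredholm of negative index and that
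\begin{equation} D_1(S) + D_2(X) = Y. \label{E:onto} \end{equation}
Then there are a closed set $Z \subset G$ and a finite-dimensional subspace $E \subset S$ such that
\begin{enumerate}
\item $h \in Z$ for every zero $(h,\xi)$ of $\Phi$ sufficiently near the origin, and
\item $Z$ meets each translate of $E$ in a set of measure zero.
\end{enumerate}}

\noindent
{\em Proof.} Choose $E \subset S$ so that $D_1$ maps it isomorphically onto a complement of $D_2(X)$, and let $K = \ker D_2$. Since the index is negative, $\dim K < \dim E$. Choose closed complements, $G = G' \oplus E$ and $X = X' \oplus K$. The derivative of $\Phi$ restricts to an isomorphism $E \times X' \rightarrow Y$. By the implicit function theorem, the zeros $(h' + e, \xi' + \kappa)$ of $\Phi$ near the origin satisfy $e = \tau(h',\kappa)$, where $\tau$ is a $C^1$ map into $E$ defined near the origin of $G' \times K$. Take small closed balls $B' \subset G'$ and $B \subset K$ about the origin, and set
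$$Z = \{ h' + \tau(h',\kappa) : h' \in B', \ \kappa \in B \}.$$
This set has the first property, and it is closed because $B$ is compact. For $h' \in G'$, its intersection with $h' + E$ is empty or equal to $h' + \tau(h',B)$. The latter is a $C^1$ image of a ball of dimension less than $\dim E$, so it has measure zero. QED

\vskip .1in
\noindent
Fix $\Sigma$. Call $(g,f,p,q,J)$ a {\em bad configuration\/} if $g$ is a smooth metric, $f : \Sigma \rightarrow M$ is a simple $g$-minimal immersion, $p \neq q$, $f(p) = f(q)$, and $J$ is a $g$-orthogonal complex structure on $T_{f(p)}M$ which preserves $f_*T_p\Sigma$ and $f_*T_q\Sigma$. We topologize bad configurations using the $C^\infty$ topology on $g$ and $f$. We will apply the lemma near a given bad configuration $(g_0,f,p,q,J)$.

\vskip .1in
\noindent
{\bf The equations.} Let $N$ be the normal bundle of $f$, and for a small section $u$ of $N$ let $f_u(x) = \exp_{f(x)} u(x)$. The normal bundle, the exponential map, inner products and $dA$ all refer to $g_0$. Let $G$ be the Banach space of $C^3$ symmetric two-tensors on $M$, and let $L^4_k(N)$ be the space of sections of $N$ with $k$ derivatives in $L^4$. Since $\Sigma$ has dimension two, $L^4_k \subset C^{k-1}$.

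For $g$ near $g_0$ in $G$ and $u$ near zero in $L^4_3(N)$, define $H(g,u) \in L^4_1(N)$ by
$$\left. \frac{d}{dt} \right|_{t=0} \hbox{Area}_g(f_{u+tv}) = \int_\Sigma \langle H(g,u), v \rangle \, dA \qquad \hbox{for all smooth $v$.}$$
It vanishes when $f_u$ is $g$-minimal. The $u$-derivative of $H$ at $(g_0,0)$ is the Jacobi operator ${\mathcal L}$, which is elliptic and formally self-adjoint. Thus ${\mathcal L} : L^4_{k+2}(N) \rightarrow L^4_k(N)$ is Fredholm of index zero for every $k \geq 0$.

Let $\hbox{Gr}$ be the eight-dimensional manifold of unoriented two-planes tangent to $M$. Let $A_g$ be the positive $g_0$-symmetric automorphism of $TM$ for which $g = g_0(A_g \cdot , A_g \cdot)$. It is an isometry from $(TM,g)$ to $(TM,g_0)$. We set
$$\gamma(g,u,x) = A_g \big( (f_u)_* T_x\Sigma \big) \in \hbox{Gr}.$$

Both $H$ and $\gamma$ are $C^1$. To see this, recall that composition $C^2 \times C^1 \rightarrow C^1$ and evaluation $C^1 \times \Sigma \rightarrow {\mathbb R}$ are $C^1$ maps (\cite{Ee}, page~780). In local coordinates $H = \sum a^{ij} \partial_i \partial_j u + b$, where $a^{ij}$ and $b$ are smooth functions of $x$, $u$, $du$, $g \circ f_u$ and $(\partial g) \circ f_u$. So $(g,u) \mapsto (a^{ij},b)$ is a $C^1$ map into the space of $C^1$ functions, and these act boundedly on $L^4_1$ by multiplication. Likewise $\gamma$ is a smooth function of $x$, $u(x)$, $du(x)$ and $g(f_u(x))$, and $du$ is of class $C^1$.

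Let $W$ be the manifold of triples $(j,P,Q)$, where $j$ is a $g_0$-orthogonal complex structure on some tangent space $T_zM$ and $P,Q \subset T_zM$ are $j$-invariant planes. For fixed $z$, the structure $j$ ranges over the surface $O(4)/U(2)$, and then $P$ and $Q$ each range over a complex projective line. Hence
$$\dim W = 4 + 2 + 2 + 2 = 10.$$
Let $\pi_1,\pi_2 : W \rightarrow \hbox{Gr}$ send $(j,P,Q)$ to $P$ and $Q$, and consider the system
\begin{equation} H(g,u) = 0, \qquad \gamma(g,u,x) = \pi_1(w), \qquad \gamma(g,u,y) = \pi_2(w). \label{E:system} \end{equation}
One solution $(g,u,x,y,w)$ is $(g_0,0,p,q,w_0)$, with $w_0 = (J, f_*T_p\Sigma, f_*T_q\Sigma)$.

Every nearby bad configuration $(g,f',p',q',J')$ gives a nearby solution with metric $g$. Indeed, $\exp : N \rightarrow M$ is a local diffeomorphism along the zero section, so $f' = f_u \circ \psi$ for a small smooth section $u$ and a diffeomorphism $\psi$ of $\Sigma$ close to the identity. We then take
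$$x = \psi(p'), \quad y = \psi(q'), \quad w = \big( A_g J' A_g^{-1}, \gamma(g,u,x), \gamma(g,u,y) \big).$$

\vskip .05in
\noindent
{\bf The index.} Choose coordinates on $\Sigma$ centered at $p$, and trivialize $N$ there. Each plane near $f_*T_p\Sigma$ has the form $(f_u)_*T_x\Sigma$, and
$$(x,u(x),du(x)) \in {\mathbb R}^2 \times {\mathbb R}^2 \times {\mathbb R}^4$$
are coordinates for it on $\hbox{Gr}$. Do the same at $q$, and choose coordinates on $W$ centered at $w_0$. In these coordinates, (\ref{E:system}) says that
$$\Phi(g - g_0; u,x,y,w) = \big( H(g,u), \ \gamma(g,u,x) - \pi_1(w), \ \gamma(g,u,y) - \pi_2(w) \big)$$
vanishes. This is a $C^1$ map from a neighborhood of the origin in $G \times X$ to $Y$, where
$$X = L^4_3(N) \times {\mathbb R}^2 \times {\mathbb R}^2 \times {\mathbb R}^{10}, \qquad Y = L^4_1(N) \times {\mathbb R}^{16}.$$
Its derivative in the $X$-direction is
\begin{multline} D_2(v,\dot x,\dot y,\dot w) = \big( {\mathcal L}v, \ (\dot x, v(p), dv(p)) - d\pi_1(\dot w), \\ (\dot y, v(q), dv(q)) - d\pi_2(\dot w) \big). \label{E:D2} \end{multline}
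This differs from $({\mathcal L}v,0,0)$ by an operator of finite rank, so it is Fredholm of index $14 - 16 = -2$.

\vskip .1in
\noindent
{\bf Surjectivity.} We verify (\ref{E:onto}) with $S = \{ \phi g_0 : \phi \in C^\infty(M) \}$. Replacing $g_0$ by $g = (1 + t\phi)g_0$ multiplies the area element of every surface by $1 + t\phi$. Since $f$ is minimal, its area element is stationary at each point under normal variations, so $H(g,0) = t (\nabla \phi)^\perp$. Moreover $A_g$ is a scalar, so $\gamma$ does not change. Therefore
$$D_1(\phi g_0) = \big( (\nabla \phi)^\perp, 0 \big) \in L^4_1(N) \times {\mathbb R}^{16}.$$
Let ${\mathcal C}$ be the space of smooth sections of $N$ with compact support in $\Omega$. The map $f$ properly imbeds $\Omega$ in the open set $M - f(\Sigma - \Omega)$. Given $\sigma \in {\mathcal C}$, we can thus choose $\phi$ supported in this open set with $\phi(\exp_{f(x)} \nu) = \langle \sigma(x), \nu \rangle$ for $x \in \Omega$ and small $\nu \in N_x$. Then $(\nabla \phi)^\perp = \sigma$ on all of $\Sigma$. Hence $D_1(S) \supset {\mathcal C} \times \{0\}$.

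Since $L^4_2 \subset C^1$, formula (\ref{E:D2}) also defines a Fredholm operator
$$\widetilde D_2 : L^4_2(N) \times {\mathbb R}^{14} \longrightarrow L^4(N) \times {\mathbb R}^{16}.$$
Let $R$ be the sum of its image and ${\mathcal C} \times \{0\}$. Then $R$ is closed, because it contains a closed subspace of finite codimension. As $\Omega$ is open and has full measure, ${\mathcal C}$ is dense in $L^4(N)$, so $R$ contains $L^4(N) \times \{0\}$. And $R$ projects onto ${\mathbb R}^{16}$, because $\dot x$, $\dot y$ and the one-jets of $v$ at the distinct points $p$ and $q$ can be prescribed freely in (\ref{E:D2}). Thus $R = L^4(N) \times {\mathbb R}^{16}$.

In particular, any $(\eta,c) \in Y$ can be written as $\widetilde D_2(v,\dot x,\dot y,\dot w) + (\sigma,0)$ with $v \in L^4_2(N)$ and $\sigma \in {\mathcal C}$. Then ${\mathcal L}v = \eta - \sigma$ lies in $L^4_1(N)$, so $v \in L^4_3(N)$ by elliptic regularity. This proves (\ref{E:onto}).

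\vskip .1in
\noindent
{\bf Conclusion.} By the lemma, the metrics of all bad configurations near $(g_0,f,p,q,J)$ lie in a set $g_0 + Z$ which is closed in the $C^3$ topology. Any metric can be moved off this set by adding an arbitrarily small element of $E$, a finite-dimensional space of smooth tensors. So the complement of $g_0 + Z$ is open and dense among $L^2_k$ metrics for every large $k$, and also among $C^\infty$ metrics.

The space of bad configurations is second countable, and there are only countably many closed surfaces $\Sigma$ up to diffeomorphism. Hence countably many sets $g_0 + Z$ contain the metrics of all bad configurations. Every smooth metric outside their union satisfies the conclusion of Theorem~1. QED

\vskip .1in
\noindent
The dimension of $M$ entered only through the index. If $\dim M = n \geq 5$, omit $J$ from the definition of a bad configuration, and let $W$ consist of all pairs of two-planes at a common point. Then $\dim W = n + 4(n-2)$ and $\dim \hbox{Gr} = n + 2(n-2)$, so the index is
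$$4 + \dim W - 2 \dim \hbox{Gr} = 4 - n < 0.$$
The argument above now shows that for a generic metric every simple minimal immersion of a closed surface is an imbedding, which is the fact used for Theorem~2.

\end{document}
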